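# The Multifractal Nature of Rough CIR Processes and Feller Random Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller random measures include the integrated variance of the rough and hyper-rough Heston models. We compute their multifractal spectrum for every Hurst index $H\in(-\frac12,\frac12)$, within a class of completely monotone kernels. The spectrum depends only on $H$ and is not concave. It consists of a segment of the spectrum of the $\frac12$-stable subordinator and of one or two isolated points. For $H\le 0$ the measure has dimension $1+2H$. For $H>0$ the rough CIR process has pointwise Hölder exponent $H$ wherever it is positive, and takes every exponent in $[2H,4H/(1+2H)]$ on its zero set. At $H=0$ we also find the exact modulus of continuity and the dimensions of the sets of thick points. The proofs use martingales built from the immigration that the past sends into the future.

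## 1. Introduction

### 1.1. Background and motivation

Feller random measures are scaling limits of nearly unstable Hawkes processes [PZ, Xu]. Their parameters are a memory kernel $\rho$ and an immigration measure $\mu$. Žitković [Z] realized them as occupation measures of superprocesses and derived their stochastic equations from that construction. If $\xi$ is such a measure and $\rho$ has a density $r$, then $A_t=\xi[0,t]$ satisfies
$$
A_t=\int_0^t r(t-s)\big(\mu[0,s]+N_s\big)\,ds ,
$$
where $N$ is a continuous martingale with quadratic variation $A$.

In the principal examples $r(x)$ is of order $x^{\alpha-1}$ near the origin, and $H=\alpha-\frac12$ is the Hurst index. For $H>0$, the density $Z$ of $\xi$ is the rough CIR process [JaR], the variance of the rough Heston model [ER2]. The range $H\le0$ is called hyper-rough [JuR, AJ].

These models were built to reproduce the local regularity of volatility, but what is known about their regularity mostly concerns whole intervals. The process $Z$ is Hölder continuous of every order below $H$ [ALP], and on no interval of order $H$ unless it vanishes there [Z, Corollary 4.19]. For $H\le0$, the function $A$ is Hölder continuous of every order below $2\alpha$ and is not continuously differentiable [JuR]. This leaves open whether one exponent describes the paths at all times. The distinction between one exponent and many is a main point of comparison between rough volatility [GJR] and multifractal models [BDM].

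We answer this question. Let
$$
h(t)=\liminf_{\delta\downarrow0}\frac{\log \xi[t-\delta,t+\delta]}{\log\delta}.
$$
Our central result (Theorems 4.1 and 5.1) is that, for every $\alpha\in(0,1)$, almost surely,
$$
\dim\{t>0:h(t)=\theta\}=\begin{cases}d_\alpha,&\theta=2\alpha,\\ \theta/2,&2\alpha<\theta\le2.\end{cases}\tag{1.1}
$$
Here $d_\alpha=2\alpha$ for $\alpha\le\frac12$. For $\alpha>\frac12$, it is the unique root $d\in(\alpha,1)$ of
$$
\frac{\Gamma(d-\alpha)}{\Gamma(d-2\alpha)}=2\,\frac{\Gamma(1-\alpha)}{\Gamma(1-2\alpha)}.\tag{1.2}
$$
The only other value of $h$ is $1$, taken when $\alpha>\frac12$ and $Z_t>0$.

### 1.2. The influx process

After a time $s$, the measure $\xi$ solves its original equation with a larger immigration measure, which we call the *influx*. In the superprocess picture it is the exit measure from $[0,s]$. For the rough Heston model it is a form of the updated mean-reversion level of [ER1]. We test the influx against functions that are singular at a target time, and obtain martingales that follow $\xi$ through all the scales around that time (Theorem 3.2).

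The mechanism behind (1.1) is as follows. Suppose that an interval of length $\delta$ receives a total influx $n\ll\delta^\alpha$. Its mass then behaves like the time at which a Brownian motion first hits $-n$, and it typically passes on very little influx. Hence a location whose nearby mass falls well below $\delta^{2\alpha}$ tends to stay quiet at all finer scales, and there $\xi$ resembles a $\frac12$-stable subordinator. This gives the branch $\theta/2$. The locations that keep returning to the level $\delta^{2\alpha}$ give the isolated point $(2\alpha,d_\alpha)$.

### 1.3. Main results

We list the results together with the closest earlier work.

*1.3.1. The linear branch.* The line $\theta/2$ (Theorem 3.6) is the spectrum of the $\frac12$-stable and inverse-Gaussian subordinators [Ja]. It is known that $A$ approaches an inverse-Gaussian process as $H\downarrow-\frac12$ [AAR]. Formula (1.1) shows that part of that spectrum is present for every $H$, although $A$ is continuous. Since $d_\alpha>\alpha$, the full spectrum is not concave, so no Legendre transform of scaling exponents can produce it. Our lower bound adapts the Cantor-set constructions of [Ja, BV] to a nowhere regular random environment. Spectra of superprocesses with Brownian or symmetric stable motion, at a fixed branching time, were found in [PT, MW].

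*1.3.2. The hyper-rough case.* For $H\le0$, the local dimension is $2\alpha$ at $\xi$-almost every time and $2$ at Lebesgue-almost every time (Theorem 4.1). In particular $\xi$ is singular, in agreement with the conjecture in [Z, Remark 4.7(2)]. At $H=0$, for super-Brownian motion with a point catalyst, dimension one and singularity are due to [DF] and [DFLM].

*1.3.3. The critical index.* At $H=0$ the isolated point splits into a second spectrum on a logarithmic scale (Theorem 4.2). For the Mittag-Leffler kernel, the largest mass of an interval of length $\delta$ is asymptotic to $\delta\log^2(1/\delta)/(2\pi)$. The times at which this constant is replaced by $a$ form a set of dimension $1-2\pi a$. This is a counterpart of the thick-point theorems for planar Brownian motion [DPRZ] and four-dimensional branching Brownian motion [BHJ].

*1.3.4. The rough case.* Theorem 5.1 identifies the pointwise Hölder exponent of $Z$ at every time and gives the dimension of each level set. The presence of an atom at zero in the law of $Z_t$ was proved in [BJ, FGW]. Our argument for the improved regularity near zeros follows the bootstrap of [MPS, MS]. Equation (1.2) comes from linearizing a singular solution of the Riccati equation, as is done for super-Brownian motion in [MMP]. Corollary 5.2 gives the spectrum of the log-price for all $H$.

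The kernels we allow include the fractional and tempered ones, but not the log-modulated kernels of index exactly $\frac12$. The results are statements about the law of $\xi$, so the failure of pathwise uniqueness [Hu, Ne] plays no role.

### 1.4. Organization of the paper

Section 2 states the assumptions and the uniform estimates. Section 3 develops the influx process and obtains the linear branch. Sections 4 and 5 treat the hyper-rough and rough cases. Appendix A collects tools for estimating dimensions, and Appendices B–E contain the proofs.

## 2. Setup

### 2.1. Notation

We write $B(t,\delta)=[t-\delta,t+\delta]$, $|E|$ for Lebesgue measure and $\dim E$ for Hausdorff dimension. A *dyadic number* is an integer power of $2$. For a function $f$ continuous near $t$, let
$$
h_f(t)=\liminf_{\delta\downarrow0}\frac{\log \operatorname{osc}_{B(t,\delta)}f}{\log\delta}.
$$
When $h_f(t)<1$, this is the usual pointwise Hölder exponent. We have $h=h_A$, and we put $E_\theta=\{t>0:h(t)=\theta\}$.

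Estimates are made on a fixed compact time interval in $(0,T]$. Constants $c,C$ may depend on this interval, on $(\rho,\mu)$ and on auxiliary exponents. In pathwise estimates they may also depend on the path.

### 2.2. Feller random measures

The following assumption is in force throughout.

**Assumption 2.1.**

1. $\rho(dx)=r(x)\,dx$ is a probability measure on $(0,\infty)$. The density $r$ is completely monotone and regularly varying at $0$ with index $\alpha-1$, where $\alpha\in(0,1)$. If $\alpha=\frac12$, then $x\,r(x)^2\to\kappa\in(0,\infty)$ as $x\downarrow0$.
2. $\mu(dt)=m(t)\,dt$, where $m$ is positive, nonincreasing and integrable near $0$.

Put $U(x)=\rho[0,x]$. The function $1/\hat\rho$ is a complete Bernstein function [SSV, Theorem 7.3]. By Karamata's Tauberian theorem and the monotone density theorem [BGT, §1.7], it has no drift and has the following properties. If $\pi$ is its completely monotone Lévy density and $k(x)=1+\int_x^\infty\pi$, then $k*r=1$, the function $k$ is regularly varying at $0$ with index $-\alpha$, and, as $x\downarrow0$,
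$$
\frac{x\pi(x)}{k(x)}\to\alpha,\qquad x\,r(x)\asymp U(x)\asymp\frac1{k(x)},\qquad x|r'(x)|+x^2r''(x)=O(r(x)).\tag{2.1}
$$
We use Potter's bounds and Karamata's theorem [BGT, §1.5] without further mention.

The $(\rho,\mu)$-*Feller random measure* is defined by $\mathbb Ee^{-\langle\xi,f\rangle}=e^{-\langle\mu,v\rangle}$, for bounded $f\ge0$ of bounded support, where $v$ is the bounded nonnegative solution of $v(t)=\int(f-v^2/2)(t+s)\,\rho(ds)$. We need only the following facts.

**Proposition 2.2** ([Z, Corollary 3.4 and Propositions 3.5, 3.10, 3.14, 4.1]). *The measure $\xi$ can be realized on a space with a filtration $(\mathcal F_t)$ satisfying the usual conditions, so that $A$ is continuous and adapted, and $\mathbb E\xi=\rho*\mu$. There is a continuous square-integrable martingale $N$ with $N_0=0$ and $[N]=A$ such that $Y_t=\mu[0,t]+N_t$ satisfies*
$$
A=r*Y,\qquad \int_{[0,t]}k(t-x)\,\xi(dx)=Y_t\quad\text{for a.e. }t.\tag{2.2}
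$$

### 2.3. Uniform regularity

**Proposition 2.3.** *Each of the following holds almost surely on $(0,\infty)$.*

1. *$A$ is locally Hölder continuous of every order below $\min(1,2\alpha)$, and the second identity in (2.2) holds for every $t>0$.*
2. *$h_M=h/2$ everywhere, for any given continuous local martingale $M$ with $[M]=A$.*
3. *If $\alpha>\frac12$, then $\xi$ has a continuous density $Z$, and $\sqrt Z$ is locally Hölder continuous of every order below $H$.*

*Proof.* In Appendix B. ∎

## 3. The influx process and its stochastic equations

### 3.1. The equations

**Definition 3.1.** The *influx* at time $s>0$ is the function
$$
m_s(y)=m(y)+\int_{[0,s]}\pi(y-x)\,\xi(dx),\qquad y>s.
$$
A function $f$ on $(0,\infty)$ is *admissible* if it is locally Lipschitz and integrable near $0$. For such $f$ and $s<t$, let
$$
V^f_s(t)=\int_s^tf(t-y)\,m_s(y)\,dy,\qquad n(s,t)=V^1_s(t),\qquad F_s(t)=V_s^r(t).
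$$

The function $m_s$ is nonincreasing and $U$ is concave. Write $\delta=t-s$ and $n=n(s,t)$. For nonincreasing $f\ge0$, Chebyshev's integral inequality gives
$$
f(\delta)\,n\le V^f_s(t)\le\frac n\delta\int_0^\delta f,\qquad \tfrac12U(\delta)\,n\le V^U_s(t)\le U(\delta)\,n.\tag{3.1}
$$
For admissible $f$, define
$$
\mathcal Lf(x)=\int_0^x\big(f(x-z)-f(x)\big)\pi(z)\,dz-k(x)f(x).
$$
If $f$ is also $C^1$, then $\mathcal Lf=-(k*f)'$. To see this, split the convolution at an interior point, differentiate, and integrate by parts. In particular $\mathcal Lr=0$ and $\mathcal LU=-1$.

**Theorem 3.2.** *For admissible $f$ and $0<s<t$,*
$$
V^f_s(t)=(f*m)(t)+\int_0^sf(t-x)\,dN_x+\int_0^s\mathcal Lf(t-x)\,\xi(dx).\tag{3.2}
$$
*Moreover, $n(s,t)\le\mu[0,t]+N_s$, and*
$$
n(s,t)+N_t-N_s=\int_{(s,t]}k(t-x)\,\xi(dx),\tag{3.3}
$$
$$
F_s(t)=(r*m)(t)+\int_0^sr(t-x)\,dN_x,\tag{3.4}
$$
$$
\xi(s,t]=V^U_s(t)+\int_s^tU(t-x)\,dN_x .\tag{3.5}
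$$
*The stochastic integrals are defined by integration by parts, and the identities hold for all $s,t$ simultaneously.*

*Proof.* In Appendix C.1. ∎

Since $V_s^U(t)=\int_s^tF_s(y)\,dy$, the function $F_s$ is the density of $\mathbb E[\xi\mid\mathcal F_s]$ on $(s,\infty)$.

### 3.2. The mass of one interval

**Lemma 3.3.** *Let $0<s<t\le T$, $\delta=t-s$ and $n=n(s,t)$.*

1. *For $x>0$, we have $\mathbb P(\xi(s,t]>x\mid\mathcal F_s)\le n/\sqrt x$ and $\mathbb E[\xi(s,t]\wedge x\mid\mathcal F_s]\le2n\sqrt x$.*
2. *Let $q>\alpha$, let $\delta$ be small, and define $R=\delta^{q/\alpha+o(1)}$ by $U(R)=8\delta^q$. Given $\mathcal F_s$, with probability at least $1-\exp(-c\,\delta^{1-q})$, the interval $(s,t]$ contains an interval of length $R$ and mass greater than $\delta^{2q}$.*

*Proof.* In Appendix C.2. ∎

### 3.3. Quiet times

**Definition 3.4.** A time $t>0$ is *quiet* if $\xi(t-\delta,t]=o(U(\delta)^2)$ as $\delta\downarrow0$. The set of quiet times is denoted by $\mathcal Q$.

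Clearly $\{h>2\alpha\}\subseteq\mathcal Q$. For $\eta>0$, dyadic numbers $\delta\le\delta_0$ and $t>2\delta_0$, consider the $\mathcal F_{t-\delta}$-measurable event
$$
Q(t,\delta)=\big\{\xi(t-2x,t-x]<\eta^2U(x)^2\text{ for all dyadic }x\in[\delta,\delta_0]\big\}.
$$
If $t_0\in\mathcal Q$, then for every $\eta$ there is a $\delta_0$ such that $Q(t,\delta)$ occurs for all $\delta\le\delta_0$ and $t\in[t_0,t_0+\delta]$. The next lemma says that, on this event, the past contributes little more influx than $\mu$ does.

**Lemma 3.5.** *For every $\varepsilon\in(0,1)$ there is an $\eta>0$ such that, for all dyadic $\delta\le\delta_0$ and $t\in(2\delta_0,T]$,*
$$
\mathbb E\big[n(t-\delta,t);\,Q(t,\delta)\big]\le\mu[0,T]\,(\delta/\delta_0)^{1-\varepsilon}.
$$

*Proof.* In Appendix C.3. ∎

**Theorem 3.6.** *Almost surely:*

1. *$h(t)\le2$ for all $t>0$.*
2. *$\dim(\mathcal Q\cap\{h\le\theta\})\le\theta/2$ for all $\theta>0$. In particular, $h=2$ Lebesgue-a.e. on $\mathcal Q$.*
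3. *$\dim(E_\theta\cap J)=\theta/2$ for all $\theta\in(2\alpha,2]$ and all open intervals $J$ with $|\mathcal Q\cap J|>0$.*

*Proof.* In Appendix C.4. ∎

By part 1, $\xi$ charges every nonempty open interval in $(0,\infty)$.

## 4. The hyper-rough case

### 4.1. The spectrum

**Theorem 4.1.** *Let $\alpha\le\frac12$. Almost surely, $2\alpha\le h(t)\le2$ for all $t>0$, the measure $\xi$ is carried by $E_{2\alpha}$, and Lebesgue measure on $(0,\infty)$ is carried by $E_2$. Moreover, for every nonempty open interval $J\subseteq(0,\infty)$,*
$$
\dim(E_\theta\cap J)=\begin{cases}2\alpha,&\theta=2\alpha,\\ \theta/2,&2\alpha<\theta\le2.\end{cases}
$$

*Proof.* In Appendix D.1. ∎

### 4.2. The critical index

**Theorem 4.2.** *Let $\alpha=\frac12$, fix $a\in(0,\kappa/2)$, and put*
$$
\Theta(t,\delta)=\frac{\xi(B(t,\delta))}{2\delta\log^2(1/\delta)}.
$$
*Almost surely, for every compact interval $J\subset(0,\infty)$ of positive length,*
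$$
\lim_{\delta\downarrow0}\,\sup_{t\in J}\Theta(t,\delta)=\frac\kappa2
$$
*and*
$$
\dim\Big\{t\in J:\lim_{\delta\downarrow0}\Theta(t,\delta)=a\Big\}=\dim\Big\{t\in J:\limsup_{\delta\downarrow0}\Theta(t,\delta)\ge a\Big\}=1-\frac{2a}\kappa .
$$

*Proof.* In Appendix D.2. ∎

*Remark 4.3.* With $a=\kappa\gamma^2/4$, the dimension is $1-\gamma^2/2$, the value for the thick points of a log-correlated Gaussian field on the line. In this respect the realized volatility at $H=0$ behaves as the *logarithm* of volatility does in the model of [BDM].

## 5. The rough case

### 5.1. The spectrum

Let $\alpha>\frac12$ and $\mathcal Z=\{t>0:Z_t=0\}$.

**Theorem 5.1.** *Equation (1.2) has a unique root $d_\alpha\in(\alpha,1)$. Almost surely:*

1. *At every $t>0$ with $Z_t>0$, we have $h(t)=1$ and $h_Z(t)=H$.*
2. *At every $t\in\mathcal Z$, we have $2\alpha\le h(t)\le2$ and $h_Z(t)=(H/\alpha)\,h(t)$.*
3. *$|\mathcal Z|>0$. For every open interval $J\subseteq(0,\infty)$ with $|\mathcal Z\cap J|>0$,*
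$$
\dim\{t\in J:h_Z(t)=\eta\}=\begin{cases}1,&\eta=H,\\ d_\alpha,&\eta=2H,\\ \dfrac{\alpha\eta}{2H},&2H<\eta\le\dfrac{2H}\alpha,\end{cases}
$$
*and this set is empty for all other $\eta$.*

*Proof.* In Appendix E. ∎

### 5.2. Prices and examples

**Corollary 5.2.** *Let $\alpha\in(0,1)$, and let $X=M-A/2$ be a log-price, where $M$ is a continuous local martingale with $[M]=A$. Almost surely, $h_X=h/2$ on $(0,\infty)$. Thus $\{h_X=\eta\}$ has dimension $\eta$ for $\eta\in(\alpha,1]$ and dimension $d_\alpha$ for $\eta=\alpha$. The only other exponent is $\frac12$, taken on $\{Z>0\}$ when $\alpha>\frac12$.*

*Proof.* We have $h_M=h/2<h_A$ by Proposition 2.3, so $h_X=h/2$. Now apply Theorems 4.1 and 5.1. ∎

No assumption is made on the correlation between $M$ and $N$. On $(\alpha,1]$, the spectrum of this continuous process is that of the Cauchy process [Ja].

**Example 5.3** (Fractional kernels). The rough and hyper-rough Heston models correspond, after rescaling, to $\hat\rho(\lambda)=(1+\lambda^\alpha)^{-1}$ and $m(t)=m_0+z_0t^{-\alpha}/\Gamma(1-\alpha)$. Assumption 2.1 holds when $m_0,z_0\ge0$ are not both zero. For $H=0.1$, the set of exponents of $Z$ is $\{0.1\}\cup[0.2,\frac13]$, and $d_\alpha\approx0.88$. For $H=0$, the constant $\kappa$ equals $\Gamma(\frac12)^{-2}$.

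**Example 5.4** (Tempered kernels). The kernels with $1/\hat\rho(\lambda)=1+(\lambda+b)^\alpha-b^\alpha$, $b>0$, of [Z, Example 4.22] also satisfy Assumption 2.1. They have the same spectra as the fractional ones.

## Appendix A. Estimating dimensions

We use three standard facts; see [Fa, Chapter 2].

**(A1)** For dyadic $\delta$, let $\mathcal I_\delta$ be random families of intervals of length $\delta$ with $\mathbb E\#\mathcal I_\delta\le C\delta^{-d}$, where $d\ge0$. Almost surely, the points covered for arbitrarily small $\delta$ form a set of dimension at most $d$.

**(A2)** We have $\dim\{h\le\theta\}\le\theta$. If $h\ge\theta$ on a Borel set $E$ with $\xi(E)>0$, then $\dim E\ge\theta$.

**(A3)** A finite measure $\nu$ with finite $d$-energy, or with $\nu(I)\le C|I|^d$ for all intervals $I$, does not charge sets of dimension less than $d$.

A *grid interval* is an interval $(t-\delta,t]$ with $\delta$ dyadic and $t\in\frac\delta4\mathbb Z$. Every $B(t_0,\delta/4)$ lies in one. Hence, if $h(t_0)<\theta$, then $t_0$ belongs to grid intervals of mass greater than $\delta^\theta$ for arbitrarily small $\delta$.

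**Lemma A.1** (Repeated trials). *Let $(\mathcal G_i)$ be a filtration, $T_i\in\mathcal G_{i-1}$ and $S_i\in\mathcal G_i$. Suppose that $\mathbb P(S_i\mid\mathcal G_{i-1})\ge q$ on $T_i$. The probability that at least $\ell$ of the $T_i$ occur, but no $T_i\cap S_i$ does, is at most $e^{-q\ell}$.*

*Proof.* The partial products of $1_{T_i^c}+e^q1_{T_i\setminus S_i}$ form a supermartingale. ∎

The next lemma is the second-moment method in a form adapted to a filtration.

**Lemma A.2.** *Let $I\subset[s_0,\infty)$ be a compact interval. Let $X_j(t)\ge0$, $t\in I$, $j\ge1$, be jointly measurable and adapted. Suppose that $x(t)=\mathbb E[X_j(t)\mid\mathcal F_{s_0}]$ is bounded and does not depend on $j$. Suppose also that*
$$
\mathbb E[X_j(t)\mid\mathcal F_s]\le g(t-s)\qquad\text{for }s<t\text{ in }I,
$$
*where $g$ is deterministic and $\int_0^{|I|}g(z)z^{-d}dz<\infty$ for some $d\in(0,1)$. Put $\nu_j(dt)=X_j(t)\,dt$. Then there are deterministic convex combinations of $\nu_j,\nu_{j+1},\dots$ which converge weakly, almost surely, to a measure $\nu$ of finite $d$-energy, and*
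$$
\mathbb P(\nu\ne0\mid\mathcal F_{s_0})\ge\frac{\int_Ix(t)\,dt}{2\int_0^{|I|}g(z)\,dz}.
$$

*Proof.* For $t<t'$, conditioning on $\mathcal F_t$ gives $\mathbb E[X_j(t)X_j(t')\mid\mathcal F_{s_0}]\le x(t)g(t'-t)$. Hence the expected energies are bounded, and $\mathbb E[\nu_j(I)^2\mid\mathcal F_{s_0}]\le2\int x\int g$.

Let $(\phi_i)$ be dense in the unit ball of $C(I)$, with $\phi_1=1$. The vectors $(2^{-i}\nu_j(\phi_i))_i$ are bounded in $L^2(\Omega;\ell^2)$. By Mazur's lemma, suitable convex combinations converge in this space and almost surely. This defines $\nu$, and $\mathbb E[\nu(I)\mid\mathcal F_{s_0}]=\int x$. The energy and the squared mass are convex and lower semicontinuous, so both bounds pass to $\nu$ by Fatou's lemma. The Cauchy–Schwarz inequality completes the proof. ∎

## Appendix B. Proofs for Section 2

*Proof of Proposition 2.3.* By the Dambis–Dubins–Schwarz theorem, $M=W\circ A$ for a Brownian motion $W$, and the same applies to $N$. Almost surely, for all $K,\varepsilon>0$ and all sufficiently short intervals $I\subseteq[0,K]$,
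$$
|I|^{1/2+\varepsilon}\le\operatorname{osc}_IW\le C\sqrt{|I|\log(1/|I|)};\tag{B.1}
$$
see [CR, Theorems 1.1.1 and 1.6.1]. Since $A$ is continuous, part 2 follows.

Extend $r$ and $Y$ by zero to the negative half-line. Since $\int r=1$,
$$
A_{t+\delta}-A_t=\int_{\mathbb R}\big(r(z+\delta)-r(z)\big)(Y_{t-z}-Y_t)\,dz.\tag{B.2}
$$
Suppose that $Y$ is locally $\beta$-Hölder on $(0,\infty)$. Splitting (B.2) at $z=\delta$ and using (2.1), we see that $A$ is locally Hölder of every order below $\min(1,\alpha+\beta)$. By (B.1), $Y$ is then locally Hölder of every order below half of this number. Iterating from $\beta=0$ gives the first claim of part 1. Since $\min(1,2\alpha)>\alpha$, the function $k*\xi$ is continuous on $(0,\infty)$, which gives the second.

Let $\alpha>\frac12$. Now $Y$ is locally Hölder of every order below $\frac12$. Dividing (B.2) by $\delta$, we find that $A$ has the continuous derivative
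$$
Z_t=\int_0^\infty(Y_t-Y_{t-z})\,|r'(z)|\,dz.
$$
Let $t$ range over a compact subset of $(0,\infty)$, fix a small $z_0$, and put $S(z)=z+\sup_{B(t,z)}Z$ for $z\le z_0$. By (B.1),
$$
|Y_y-Y_{y'}|\le C|y-y'|^{1/2-\varepsilon}S(z)^{1/2}\qquad\text{for }y,y'\in B(t,z).
$$
For $|t'-t|\le\delta\le z_0/2$ and $s=t-2\delta$, we have
$$
Z_{t'}=\int_s^{t'}(Y_{t'}-Y_y)|r'(t'-y)|\,dy+(Y_{t'}-Y_t)\,r(t'-s)+\int_{-\infty}^s(Y_t-Y_y)|r'(t'-y)|\,dy.
$$
Subtract the same formula with $t'=t$. Bound the first two terms separately, and use the bound on $r''$ for the difference of the third terms. For small $\varepsilon$ this gives
$$
|Z_{t'}-Z_t|\le C\delta^{H-2\varepsilon}S(2\delta)^{1/2}+C\delta\int_{2\delta}^{z_0}z^{H-2-2\varepsilon}S(z)^{1/2}dz+C\delta.
$$
Suppose that $S(z)\le C(Z_t+z^\eta)$, uniformly in $t$, for some $\eta\in[0,2H)$. Since $H+\eta/2<1$, we get
$$
|Z_{t'}-Z_t|\le C\delta^{H-2\varepsilon}\big(\sqrt{Z_t}+\delta^{\eta/2}\big).
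$$
So the bound on $S$ holds with every exponent below $H+\eta/2$. Iterating from $\eta=0$, we obtain $|Z_{t'}-Z_t|\le C(\delta^\beta\sqrt{Z_t}+\delta^{2\beta})$ for all $\beta<H$. Considering the cases $\sqrt{Z_t}\ge\delta^\beta$ and $\sqrt{Z_t}<\delta^\beta$ separately gives $|\sqrt{Z_{t'}}-\sqrt{Z_t}|\le C\delta^\beta$. ∎

## Appendix C. Proofs for Section 3

### C.1. Proof of Theorem 3.2

Put $\varphi(y)=f(t-y)$. Since $k'=-\pi$, integration by parts gives, for $x<s$,
$$
\int_s^t\varphi(y)\pi(y-x)\,dy=\varphi(s)k(s-x)-\int_x^s\varphi'(y)k(y-x)\,dy+\mathcal Lf(t-x).
$$
Integrate against $\xi(dx)$ over $[0,s]$. Since $k*\xi=Y$, the first two terms on the right become
$$
\varphi(s)Y_s-\int_0^s\varphi'(y)Y_y\,dy=\int_0^s\varphi\,d\mu+\int_0^s\varphi\,dN.
$$
Adding $\int_s^t\varphi\,d\mu$ proves (3.2).

For $f=1$, (3.2) reads $n(s,t)=\mu[0,t]+N_s-\int_0^sk(t-x)\,\xi(dx)$. This gives the bound on $n$ and, with (2.2), the identity (3.3). The choice $f=r$ gives (3.4). For (3.5), take $f=U$, consider the increment from $s$ to $s'$, and let $s'\uparrow t$. The term $V^U_{s'}(t)\le U(t-s')\,n(s',t)$ tends to zero. ∎

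### C.2. Proof of Lemma 3.3

Write $N_y-N_s=W(A_y-A_s)$, where $W$ is a Brownian motion independent of $\mathcal F_s$. By (3.3), $N_y-N_s\ge-n$ for $y\in[s,t]$. Thus $\xi(s,t]>x$ forces $\min_{[0,x]}W\ge-n$, an event of conditional probability at most $n/\sqrt x$. Integration in $x$ gives the rest of part 1.

Let $M=\mathbb E[\xi(s,t]\mid\mathcal F_s]$. By (3.5) and (3.1), $M\ge\frac12U(\delta)n$, and the conditional variance of $\xi(s,t]$ is at most $U(\delta)^2M$. For $x=U(\delta)^2/64$, part 1 shows that the event $\{\xi(s,t]\le x\}$ contributes at most $M/2$ to the mean. By the Cauchy–Schwarz inequality and $n\ge m(T)\delta$,
$$
\mathbb P\big(\xi(s,t]>U(\delta)^2/64\ \big|\ \mathcal F_s\big)\ge\frac{M}{4(M+U(\delta)^2)}\ge\frac{c\,\delta}{U(\delta)}.
$$
Applying this successively to $\lfloor\delta/R\rfloor$ adjacent intervals of length $R$ proves part 2. ∎

### C.3. Proof of Lemma 3.5

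Let $s=t-2\delta$, $s'=t-\delta$, $n=n(s,t)$ and $\eta\le\frac12$. Since $m_s$ is nonincreasing,
$$
n(s',t)\le\frac n2+\int_{(s,s']}k(s'-x)\,\xi(dx).
$$
We bound the conditional mean of the integral, given $\mathcal F_s$, on the event $D=\{\xi(s,s']<\eta^2U(\delta)^2\}$.

By Lemma 3.3(1), the range $x\le s'-\eta\delta$ contributes at most
$$
2n\,\eta\,U(\delta)\,k(\eta\delta)\le\frac{2nU(\delta)}\delta\int_0^{\eta\delta}k.
$$
On the remaining range, the mean density $F_s(x)$ is at most $2nU(\delta)/\delta$, by (3.1). So this range satisfies the same bound. By (2.1) and Potter's bounds, the two contributions add up to at most $Cn\eta^{(1-\alpha)/2}$. For small $\eta$ we conclude that
$$
\mathbb E[n(t-\delta,t)1_D\mid\mathcal F_{t-2\delta}]\le2^{-(1-\varepsilon)}\,n(t-2\delta,t).
$$
Iterate over the dyadic scales up to $\delta_0$, and use $\mathbb En(t-2\delta_0,t)\le\mu[0,T]$. ∎

### C.4. Proof of Theorem 3.6

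*Part 1.* Fix $q>1$. By Lemma 3.3(2) and the Borel–Cantelli lemma, almost surely, every sufficiently short dyadic interval in a given compact subset of $(0,\infty)$ has the following property, where $\delta$ is its length:
$$
\text{it contains an interval of length }\delta^{q/\alpha+o(1)}\text{ and mass greater than }\delta^{2q}.\tag{C.1}
$$
Hence $h\le2q$ everywhere. Let $q\downarrow1$.

*Part 2.* Fix $\theta$, $\varepsilon$ and $\delta_0$, and take $\eta$ from Lemma 3.5. Let $\mathcal I_\delta$ consist of the grid intervals $(t-\delta,t]$, $2\delta_0<t\le T$, that have mass greater than $\delta^\theta$ and for which $Q(t,\delta)$ occurs. By Lemmas 3.3(1) and 3.5,
$$
\mathbb E\#\mathcal I_\delta\le C\delta^{-1}\,\delta^{1-\varepsilon}\,\delta^{-\theta/2}.
$$
Each point of $\mathcal Q\cap\{h<\theta\}\cap(0,T)$ is covered by $\mathcal I_\delta$ for some $\delta_0$ and arbitrarily small $\delta$. Apply (A1) for rational $\theta$ and $\varepsilon$. Monotonicity in $\theta$ gives all $\theta$ at once.

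*Part 3.* The upper bound and the case $\theta=2$ follow from parts 1 and 2. For an integer $K$, let
$$
G=\{t\in[1/K,K]:\xi(t-x,t]\le Kx^{1+\alpha}\text{ for all }x>0\}.
$$
This is a closed subset of $\mathcal Q$, and $G\cap[0,s]$ is determined by $\mathcal F_s$. As $K$ grows, these sets cover $E_2$. So if $|\mathcal Q\cap J|>0$, then $|G\cap J|>0$ for some $K$.

Call a dyadic interval $I$ *$b$-full* if $|G\cap I|\ge b|I|$. Call it *$q$-good* if it is $\frac14$-full and the next dyadic interval of the same length has mass greater than $|I|^{2q}$.

Fix rationals $\alpha<p<q<1$. For dyadic $\delta$, let $\ell$ be the dyadic number in $[\delta^p,2\delta^p)$. A $\frac12$-full interval of length $\ell$ contains at least $\ell/(4\delta)$ intervals of length $\delta$ that are $\frac14$-full. Fullness of an interval is known at its right endpoint. Given that information, the next interval has the required mass with probability at least $c\delta^{1-q}$, by Lemma 3.3(2). By Lemma A.1, the probability that a given interval of length $\ell$ is $\frac12$-full but contains no $q$-good interval of length $\delta$ is at most $\exp(-c\delta^{p-q})$. Therefore, almost surely, for all $K,p,q$ and all small $\delta$,
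$$
\text{every }\tfrac12\text{-full interval of length }\ell\text{ contains a }q\text{-good interval of length }\delta.\tag{C.2}
$$

The rest of the argument is deterministic. Let $\sigma=\theta/2\in(\alpha,1)$, and choose rationals $\sigma<p_j<q_j<1$ with $q_j\to\sigma$. We construct nested finite families of $\frac14$-full intervals. Those of generation $j$ have a common length $\delta_j$ and carry weights at most $\delta_j^\sigma$. Generation $0$ is one interval, with closure in $J$ and weight $\delta_0^\sigma$.

Given generation $j$, take $\delta_{j+1}$ small, and let $\ell$ correspond to $\delta_{j+1}$ and $p_{j+1}$. By Lebesgue's density theorem, the $\frac12$-full intervals of length $\ell$ cover at least an eighth of each interval of generation $j$. In each of them choose one $q_{j+1}$-good interval, using (C.2). Divide the weight of each parent equally among its children. The new weights are at most $8\delta_j^{\sigma-1}\ell$. Since $p_{j+1}>\sigma$, this is at most $\delta_{j+1}^\sigma$ if $\delta_{j+1}$ is small enough.

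A dyadic interval $I$ with $\ell\le|I|\le\delta_j$ receives weight at most $8\delta_j^{\sigma-1}|I|\le8|I|^\sigma$. One with $\delta_{j+1}\le|I|\le\ell$ receives at most $\delta_{j+1}^\sigma\le|I|^\sigma$. The limiting measure $\nu\ne0$ thus satisfies $\nu(I)\le C|I|^\sigma$ for all intervals $I$.

Each point $t$ of the support of $\nu$ lies in $G\cap J$, because $G$ is closed. It also satisfies $\xi(B(t,2\delta_j))>\delta_j^{2q_j}$ for all $j\ge1$, so $h(t)\le\theta$. By part 2 and (A3), $\nu(\mathcal Q\cap\{h<\theta\})=0$. Hence $\nu$ is carried by $E_\theta\cap J$, and this set has dimension at least $\sigma$. ∎

## Appendix D. Proofs for Section 4

### D.1. Proof of Theorem 4.1

The bounds on $h$ are in Proposition 2.3 and Theorem 3.6. Fix $t>0$. By (3.4), $(F_s(t))_{s<t}$ is a nonnegative continuous local martingale. It converges as $s\uparrow t$, so its quadratic variation $\int_0^tr(t-x)^2\xi(dx)$ is almost surely finite. Therefore $\xi(t-\delta,t]=o(r(\delta)^{-2})$. For $\alpha\le\frac12$, the product $rU$ is bounded away from zero near the origin, so $t$ is almost surely quiet. By Fubini's theorem, $\mathcal Q$ has full Lebesgue measure. Theorem 3.6 now gives all the claims about $\theta>2\alpha$.

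For $\theta\ge2\alpha$, the set $\{\theta<h\le\frac32\theta\}$ is contained in $\mathcal Q$. Its dimension is thus at most $\frac34\theta$, and it is $\xi$-null by (A2). Hence $\xi$ is carried by $E_{2\alpha}$. Since $\xi(J)>0$, (A2) gives $\dim(E_{2\alpha}\cap J)=2\alpha$. ∎

### D.2. Proof of Theorem 4.2

Write $u=\log(1/\delta)$. Here $r(\delta)\asymp k(\delta)\asymp\delta^{-1/2}$. It suffices to consider intervals $J$ with rational endpoints. Estimates are made on a slightly larger interval when necessary.

*Step 1: the upper tail of $F$.* Fix $0<b<2/\kappa$. Let $g$ be smooth and positive on $(0,\infty)$, with $g(x)=b/(x\log^2x)$ near $0$, and put $v=r*g$. Then $\mathcal Lv=-g$. Since $\int_0^xg=b/\log(1/x)$, splitting the convolution at $\varepsilon x$ shows that $v(x)\sim b\,r(x)/\log(1/x)$. Hence $\mathcal Lv+v^2/2\le0$ on some $(0,x_0]$.

By (3.2) and Itô's formula, $\exp V_s^v(t)$ is a positive local supermartingale for $s\in[t-x_0,t)$. By (3.1) and the bound on $n$ in Theorem 3.2, its initial value is bounded on $\{N_{t-x_0}\le K\}$.

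Since $m_s$ is nonincreasing, the range $t-y\le\delta/u$ contributes at most a fraction $U(\delta/u)/U(\delta)=o(1)$ of $F_{t-\delta}(t)$. Thus $V^v_{t-\delta}(t)\ge(b-o(1))F_{t-\delta}(t)/u$, with a deterministic $o(1)$. Markov's inequality, with $b\uparrow2/\kappa$, gives
$$
\mathbb P\Big(F_{t-\delta}(t)\ge a'u^2,\ \sup_{[0,T]}N\le K\Big)\le\delta^{2a'/\kappa-o(1)}\tag{D.1}
$$
for every $a'>0$, uniformly in $t$. By the Borel–Cantelli lemma, almost surely $F_{t-\delta}(t)\le(\kappa/2+o(1))u^2$ for all grid intervals.

*Step 2: comparison of $F$ with $\xi$.* For a grid interval $I=(s,t]$, (3.3) and (3.1) give
$$
k(\delta)\,\xi(I)\le F_s(t)/r(\delta)+N_t-N_s.
$$
If $\xi(I)\ge\delta$, then (B.1) and Step 1 yield $\xi(I)\le C\delta u^2+C\sqrt{\delta\,\xi(I)\,u}$. Hence $\xi(I)\le C\delta u^2$ for all short intervals, and $N$ has local modulus of continuity $C\delta^{1/2}u^{3/2}$.

Fix $c>0$. We claim that, uniformly over $t\in J$ and intervals $(s',t']\subseteq B(t,\delta)$ of length at least $c\delta$,
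$$
\frac{\xi(s',t']}{t'-s'}=F_{t-2\delta}(t)+O(u^{3/2}),\qquad F_{s'}(t')=F_{t-2\delta}(t)+O(u^{3/2}).\tag{D.2}
$$
Put $s=t-2\delta$, and let $y\in B(t,\delta)$. Integrating by parts in (3.4) gives
$$
|F_s(y)-F_s(t)|\le C+C\delta\int_0^s(t-x)^{-5/2}|N_x-N_s|\,dx\le Cu^{3/2}.
$$
Integration by parts also gives $\int_s^{s'}r(t'-x)\,dN_x=O(u^{3/2})$ and $\int_s^yU(y-x)\,dN_x=O(\delta u^{3/2})$. Together with (3.4) and (3.5), these estimates prove (D.2).

Both upper bounds of the theorem now follow from (D.1), (D.2) and (A1).

*Step 3: one block of scales.* Fix $\gamma\in(2a/\kappa,1)$. For $L>0$ and $s<t$, put
$$
x=t-s,\qquad s'=t-xe^{-L},\qquad F=F_s(t),\qquad F'=F_{s'}(t).
$$
We show that there are $L$, $x_0$ and $F_*$ such that
$$
\mathbb P\big(|z+\sqrt{F'}-\sqrt F-\sqrt a\,L|\le1\ \big|\ \mathcal F_s\big)\ge e^{-\gamma L}\quad\text{on }\{F\ge F_*\},\tag{D.3}
$$
whenever $x\le x_0$ and $z\in[-1,1]$ is $\mathcal F_s$-measurable.

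By (3.4), $F'-F=W(\Sigma)$, where $W$ is a Brownian motion independent of $\mathcal F_s$ and $\Sigma=\int_s^{s'}r(t-y)^2\xi(dy)$. The conditional mean of $\Sigma$ is $\int_s^{s'}r(t-y)^2F_s(y)\,dy$.

For $y\in[t-\varepsilon x,t]$, the ratio $F_s(y)/F$ is uniformly close to $1$ when $\varepsilon$ and $x$ are small. Indeed, $m_s$ is a mixture of indicators of intervals $(s,s+b)$, so it suffices to check this for one indicator. In that case $F_s(y)=U(y-s)-U((y-s-b)_+)$. If $b\le x/2$, the claim follows from the regular variation of $r$. If $b>x/2$, then $F\ge cU(x)$ and $|F_s(y)-F|\le2U(\varepsilon x)$.

By (3.1), $\int_s^tF_s\le U(x)F/r(x)\le CxF$. So the range $y<t-\varepsilon x$ contributes at most $C_\varepsilon F$ to the mean of $\Sigma$. It follows that
$$
\mathbb E[\Sigma\mid\mathcal F_s]=\sigma^2F,\qquad\text{where }\frac{\sigma^2}{\kappa L}\to1\text{ uniformly as }L\to\infty,\ x\to0.
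$$
Extending (3.5) by linearity and approximation, we can write $\Sigma-\mathbb E[\Sigma\mid\mathcal F_s]$ as an integral against $N$ over $(s,t]$, with integrand at most $r(xe^{-L})^2U(x)$. The conditional variance of $\Sigma$ is therefore at most $C_LF$.

Consequently $\Sigma/F-\sigma^2\to0$ in conditional probability as $F\to\infty$, at a rate depending only on $L$. By Brownian scaling and continuity, the conditional law of $\sqrt{F'}-\sqrt F$ approaches the centered normal law of variance $\sigma^2/4$, uniformly. For large $L$ and small $x_0$, that law gives mass at least $2e^{-\gamma L}$ to every interval of length $2$ in $[\sqrt aL-2,\sqrt aL+2]$. This proves (D.3).

*Step 4: construction of thick points.* Let $\Delta\le x_0$. Call a dyadic interval $(s_0,s_0+\Delta]\subseteq J$ a *trial* if $\xi(s_0-\Delta,s_0]\ge K\Delta$. On a trial, for $t\in I=[s_0+\Delta/2,s_0+\Delta]$,
$$
F_{s_0}(t)\ge U(\Delta/2)\,\pi(2\Delta)\,K\Delta\ge cK.
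$$
Choose $K$ so that $cK\ge(\sqrt{F_*}+1)^2$. Put $s_i=t-(t-s_0)e^{-Li}$ and
$$
D_i(t)=\Big\{\big|\sqrt{F_{s_i}(t)}-\sqrt{F_{s_0}(t)}-\sqrt a\,Li\big|\le1\Big\},\qquad X_j(t)=\prod_{i=1}^j\frac{1_{D_i(t)}}{\mathbb P(D_i(t)\mid\mathcal F_{s_{i-1}})}.
$$
We take jointly measurable versions, and set $X_j=0$ if the interval is not a trial or an indicator vanishes.

On a trial, $X_j(t)$ is a martingale in $j$ with conditional mean $1$, and $X_j(t)\le e^{\gamma Lj}$ by (D.3). Hence
$$
\mathbb E[X_j(t)\mid\mathcal F_s]\le e^{\gamma L}\big(\Delta/(t-s)\big)^\gamma.
$$
Fix $0<d<1-\gamma$. Lemma A.2 gives an $\mathcal F_{s_0+\Delta}$-measurable measure $\nu$ of finite $d$-energy. On a trial, it is nonzero with conditional probability at least $c>0$, independently of $\Delta$. The sets $\{t\in I:D_i(t)\text{ occurs}\}$ are closed, so $\nu$ is carried by their intersection. On that intersection $\Theta(t,\delta)\to a$, by (D.2).

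By Theorem 4.1, $\xi$ is singular. So, at $\xi$-almost every point, the ratio of mass to length of the dyadic intervals containing it tends to infinity. Since $\xi$ is diffuse and charges the interior of $J$, the number of trials tends to infinity as $\Delta\downarrow0$. By Lemma A.1, almost surely some trial has $\nu\ne0$. Thus $\{t\in J:\Theta(t,\delta)\to a\}$ has dimension at least $d$. Let $\gamma\downarrow2a/\kappa$ and $d\uparrow1-2a/\kappa$.

Finally, applying this result along a sequence $a\uparrow\kappa/2$ gives the lower bound for the supremum. ∎

## Appendix E. Proofs for Section 5

Throughout this appendix $\alpha>\frac12$.

### E.1. Proof of Theorem 5.1, parts 1 and 2

We start with a deterministic estimate, which extends the one used for [Z, Proposition 4.17]. Let $\zeta$ be integrable on bounded subsets of $(0,\infty)$. Suppose that, for some $\eta\ge0$ and $\theta\ge\eta+1$,
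$$
\sup_{B(t,\delta)}|\zeta|\le\delta^{\eta-o(1)},\qquad\int_{B(t,\delta)}|\zeta|\le\delta^{\theta-o(1)}.
$$
Then
$$
h_{k*\zeta}(t)\ge\min\{1,\ \theta-\alpha,\ \alpha\eta+(1-\alpha)\theta\}.\tag{E.1}
$$
Indeed, split the convolution at $t-2\delta$. On $B(t,\delta)$, the part to the left of this point oscillates by at most
$$
2\delta\int_0^{t-2\delta}\pi\big((t-x)/2\big)|\zeta(x)|\,dx\le\delta^{\min(1,\theta-\alpha)-o(1)}.
$$
For any $b>0$, the other part is bounded by $\delta^{\eta-o(1)}\int_0^bk+k(b)\,\delta^{\theta-o(1)}$. Taking $b=\delta^{\theta-\eta}$ gives (E.1).

Suppose that $Z_t>0$. Then $h(t)=1$, $h_N(t)=\frac12$ and $h_Z(t)\ge H$. With $\zeta=Z-Z_t$, the function $N-k*\zeta$ is Lipschitz near $t$. If $h_Z(t)>H$, then (E.1), with $H<\eta<h_Z(t)$ and $\theta=\eta+1$, gives $h_N(t)>\frac12$. This contradiction proves part 1.

Now let $Z_t=0$, and write $\theta=h(t)$ and $\eta=h_Z(t)$. Proposition 2.3 and Theorem 3.6 give
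$$
2\alpha=2H+1\le\eta+1\le\theta\le2.\tag{E.2}
$$
Let $\beta<H$, $y\in B(t,\delta)$ and $z=Z_y>0$. Since $\sqrt Z$ is $\beta$-Hölder, $Z\ge z/4$ on $B(y,cz^{1/(2\beta)})$. This interval does not contain $t$, so it lies in $B(t,2\delta)$. Thus $cz^{1+1/(2\beta)}\le\xi(B(t,2\delta))$. Letting $\beta\uparrow H$ gives $\eta\ge H\theta/\alpha$.

There are three cases for the reverse inequality.

- If $\theta=2\alpha$, it follows from (E.2).
- If $\theta=2$, then (C.1) gives $\eta\le2q-q/\alpha$ for all $q>1$, so $\eta\le2H/\alpha$.
- If $2\alpha<\theta<2$, apply (E.1) to $\zeta=Z$. The left side equals $h_N(t)=\theta/2$, and the first two terms of the minimum are strictly larger. Hence $\alpha\eta+(1-\alpha)\theta\le\theta/2$, which is $\eta\le H\theta/\alpha$. ∎

By part 2, part 3 reduces to showing that $|\mathcal Z|>0$ and that (1.1) holds on $J$.

We record two consequences of (3.3). If $t_0\in\mathcal Z$ and $(s,t]\ni t_0$ has length $\delta$, then
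$$
n(s,t)\le\delta^{\min\{1-\alpha+h_Z(t_0),\ h(t_0)/2\}-o(1)}.\tag{E.3}
$$
The minimum is always at least $\alpha$, and it exceeds $\alpha$ when $h(t_0)=2$. On the other hand, since $1-\alpha<\frac12$, locally uniformly on $\{Z>0\}$ we have
$$
k(\delta)\,n(t-\delta,t)\ge\delta^{-2H+o(1)}.\tag{E.4}
$$

### E.2. The equation for $d_\alpha$

For $p\in(0,1)$, let
$$
\chi(p)=\alpha\int_0^1\big((1-z)^{-p}-1\big)z^{-1-\alpha}dz-1=-\frac{\Gamma(1-\alpha)\Gamma(1-p)}{\Gamma(1-\alpha-p)}.
$$
The second equality is the identity $\mathcal Lf=-(k*f)'$ for the powers $k=x^{-\alpha}$ and $f=x^{-p}$. The function $\chi$ is continuous and strictly increasing, with $\chi(1-\alpha)=0$ and $\chi(1-)=\infty$. So $\chi(\alpha)>0$, and there is a unique $p_*\in(\alpha,1)$ with $\chi(p_*)=2\chi(\alpha)$. This is (1.2), with $d_\alpha=1+\alpha-p_*$.

Suppose that $f>0$ is admissible and $-yf'(y)/f(y)\ge p$ a.e. on $(0,x]$. Then $f(x-z)/f(x)\ge(1-z/x)^{-p}$. By (2.1) and dominated convergence,
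$$
\mathcal Lf(x)\ge\big(\chi(p)+o(1)\big)k(x)f(x)\qquad\text{as }x\downarrow0,\tag{E.5}
$$
where the $o(1)$ does not depend on $f$. The same statement holds with the inequalities reversed.

Finally, let $v,w$ be positive and admissible. By (3.2) and Itô's formula, the process
$$
M_s(t)=V^w_s(t)\,e^{-V^v_s(t)}
$$
has finite-variation part
$$
M_s(t)\Big[\frac{(\mathcal Lw-vw)(t-s)}{V^w_s(t)}+\big(\tfrac12v^2-\mathcal Lv\big)(t-s)\Big]\xi(ds).\tag{E.6}
$$

### E.3. The upper bound at $\theta=2\alpha$

Fix $p\in(\alpha,p_*)$. Choose $\lambda$ and $q\in(0,\alpha)$ with $\chi(p)<\lambda<2\chi(q)$, and put $\beta=(\alpha-q)/2$. For $b>0$, let
$$
v(x)=\lambda k(x)\min(1,x/b)^\beta,\qquad w(x)=\max(x,b)^{-p}.
$$
For small $x$ we have $-xv'/v\ge q$ and $-xw'/w\le p$, whatever the value of $b$. By (E.5), there is an $x_0$, independent of $b$, such that
$$
\mathcal Lv\ge\tfrac12v^2\quad\text{and}\quad\mathcal Lw\le vw\qquad\text{on }(0,x_0].
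$$
For $x<b$, the second inequality holds because $\mathcal Lw=-kw$ there.

By (E.6), $M_s(t)$ is a positive local supermartingale on $[t-x_0,t)$. By (3.1), its initial mean is at most $C\,\mathbb En(t-x_0,t)\le C$. Hence $\mathbb EM_{t-\delta}(t)\le C$.

Take $b=\delta^{1-\varepsilon}$ and write $n=n(t-\delta,t)$. Then $V^w_{t-\delta}(t)=b^{-p}n$, and (3.1) gives $V^v_{t-\delta}(t)\le Cn\,k(\delta)\,\delta^{\varepsilon\beta}$. The latter is bounded on $\{n\le\delta^{\alpha-\varepsilon\beta/2}\}$. Therefore, by Lemma 3.3(1),
$$
\mathbb P\big(n\le\delta^{\alpha-\varepsilon\beta/2},\ \xi(t-\delta,t]>\delta^{2\alpha+2\varepsilon}\big)\le\delta^{-\alpha-\varepsilon}\,\mathbb E\big[n;\,n\le\delta^{\alpha-\varepsilon\beta/2}\big]\le C\delta^{p-\alpha-2\varepsilon}.
$$
Every point of $E_{2\alpha}$ is a zero of $Z$. By (E.3), it lies in grid intervals with both of these properties for arbitrarily small $\delta$. Apply (A1), let $\varepsilon\downarrow0$, and then let $p\uparrow p_*$. We obtain $\dim E_{2\alpha}\le d_\alpha<1$.

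Since $\mathcal Z\setminus\mathcal Q\subseteq E_{2\alpha}$, almost every zero is quiet. By Theorem 3.6, $h=2$ a.e. on $\mathcal Z$, and $\dim(E_\theta\cap J)=\theta/2$ for $\theta\in(2\alpha,2]$ whenever $|\mathcal Z\cap J|>0$.

### E.4. The lower bound at $\theta=2\alpha$

Fix $p\in(p_*,1)$ and $\lambda$ with $2\chi(\alpha)<\lambda<\chi(p)$. Now let $v=\lambda k$ and $w(x)=x^{-p}$. By (E.5) and its reverse, there is an $x_0$ such that
$$
\mathcal Lv\le\tfrac12v^2\quad\text{and}\quad\mathcal Lw\ge vw\qquad\text{on }(0,x_0].\tag{E.7}
$$
For $x=t-s\le x_0$ and $n=n(s,t)$, (3.1) gives
$$
M_s(t)\le Cx^{-p}\,n\,e^{-\lambda k(x)n}\le Cx^{-p}U(x).\tag{E.8}
$$

*Step 1: a random measure.* Let $(s_0,s_0+\Delta]$ be a dyadic interval with $s_0>0$ and $\Delta\le x_0$, and let $t\in I=[s_0+\Delta/2,s_0+\Delta]$. The square bracket in (E.6), which we denote by $\psi_s(t)$, is nonnegative for $s\in[s_0,t)$. Put
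$$
\widetilde M_s(t)=M_s(t)\exp\Big(-\int_{s_0}^s\psi_y(t)\,\xi(dy)\Big)\le M_s(t).
$$
This is a local martingale on $[s_0,t)$, and it is a martingale by (E.8).

Fix $0<d<1+\alpha-p$. Lemma A.2 applies to $X_j(t)=\widetilde M_{t-2^{-j}\Delta}(t)$, with $x(t)=M_{s_0}(t)$ and $g(z)=Cz^{-p}U(z)$. Let $\nu$ be the resulting measure. It is $\mathcal F_{s_0+\Delta}$-measurable and has finite $d$-energy.

Call the interval a *trial* if $n(s_0,s_0+\Delta)\le U(\Delta)$. On a trial, (3.1) gives $V^v_{s_0}(t)\le C$, while $V^w_{s_0}(t)\ge c\Delta^{1-p}$ because $m\ge m(T)$. Hence, on a trial,
$$
\mathbb P(\nu\ne0\mid\mathcal F_{s_0})\ge\frac{c\,\Delta^{2-p}}{\Delta^{1-p}U(\Delta)}=\frac{c\,\Delta}{U(\Delta)}.\tag{E.9}
$$

*Step 2: $\nu$ is carried by $E_{2\alpha}$.* By (E.4) and (E.8), $X_j\to0$ locally uniformly on $\{Z>0\}$. So $\nu$ is carried by $\mathcal Z$.

Take $\varepsilon<1-p$ and the corresponding $\eta$ from Lemma 3.5, and fix a small $\delta_0$. The set $O_\delta=\{t\in I:Q(t,\delta)\text{ occurs}\}$ is open in $I$. For $2^{-j}\Delta\le\delta\le\min(\delta_0,\Delta/2)$, the martingale property, (E.8) and Lemma 3.5 give
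$$
\mathbb E\int_{O_\delta}X_j(t)\,dt=\int_I\mathbb E\big[\widetilde M_{t-\delta}(t);\,Q(t,\delta)\big]\,dt\le C\delta^{1-\varepsilon-p}.
$$
By the portmanteau theorem and Fatou's lemma, $\mathbb E\nu(O_\delta)$ satisfies the same bound. Thus $\nu(\bigcap_\delta O_\delta)=0$. Taking the union over $\delta_0$ gives $\nu(\mathcal Q)=0$. So $\nu$ is carried by $\mathcal Z\setminus\mathcal Q\subseteq E_{2\alpha}$.

*Step 3: from positive probability to probability one.* It suffices to consider intervals $J$ with positive rational endpoints. Almost every zero has $h=2$. By (E.3), the dyadic interval containing such a zero is a trial for all small $\Delta$. Fix $c'>0$. By Fatou's lemma, on $\{|\mathcal Z\cap J|>c'\}$ there are at least $c'/\Delta$ trials in $J$ for all small $\Delta$.

By (E.9) and Lemma A.1, the probability that there are this many trials, and that all of them have $\nu=0$, is at most $\exp(-cc'/U(\Delta))$. This tends to zero as $\Delta\downarrow0$. Hence $\dim(E_{2\alpha}\cap J)\ge d$ almost surely on $\{|\mathcal Z\cap J|>0\}$. Let $p\downarrow p_*$ and $d\uparrow d_\alpha$.

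### E.5. The zero set has positive measure

Keep $v=\lambda k$. By (E.7), $e^{-V_s^v(t)}$ is a bounded submartingale on $[t-x_0,t)$. By (E.4), its limit vanishes on $\{Z_t>0\}$. Therefore, for $t\in[s+x_0/2,s+x_0]$,
$$
\mathbb P(Z_t=0\mid\mathcal F_s)\ge e^{-V^v_s(t)}\ge e^{-Cn(s,s+x_0)},
$$
where $C$ does not depend on $s$. Averaging over $t$ gives
$$
\mathbb P(|\mathcal Z|>0\mid\mathcal F_s)\ge e^{-Cn(s,s+x_0)}.
$$
By (3.1), (3.5) and the monotonicity of $m$,
$$
\tfrac12U(x_0)\,\mathbb En(s,s+x_0)\le(\rho*\mu)(s,s+x_0]\le\mu[0,x_0].
$$
Fatou's lemma gives $\liminf_{j\to\infty}n(j,j+x_0)<\infty$ almost surely. By Lévy's zero–one law, $|\mathcal Z|>0$ almost surely. This completes the proof of Theorem 5.1. ∎
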